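\documentclass[a4paper,UKenglish]{lipics-v2016}

\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}\!\left({#1}\right)}}
\newcommand{\pred}{\ensuremath{\mathsf{pred}}}
\newcommand{\win}{\ensuremath{\mathsf{win}}}
\newcommand{\price}{\ensuremath{\mathsf{price}}}
\newcommand{\Bin}{\ensuremath{\mathrm{Bin}}}
\newcommand{\Ex}{\mathop{\mathbb{E}}}
\newcommand{\myparagraph}[1]{\vspace*{2mm}\noindent{\bf #1.}}

\title{Monotone Minimal Perfect Hashing Cannot Be Both Small and Fast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A monotone minimal perfect hash function for a set of $n$ keys of $w$ bits
returns the rank of any key in the set, and may return anything on other
inputs. Two solutions have been known since 2009. One takes $\Oh{n \log w}$
bits and constant time; the other takes $\Oh{n \log\log w}$ bits, which is
optimal, and $\Oh{\log w}$ time. We prove that no structure has the space of
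the second and the time of the first, and we determine the trade-off between
them in the cell-probe model. Let $n \leq 2^{(1-\Omega(1))w}$. We show that any
structure that is asymptotically faster than predecessor search in linear space
needs $(1-o(1))\,n \log w$ bits. This is tight, including the leading constant:
$(1+o(1))\,n\log w$ bits suffice with a constant number of probes, and
$\Oh{n\log\log w}$ bits suffice with as many probes as a predecessor search. In
particular, when $w$ is polylogarithmic in $n$, every structure of
$o(n \log w)$ bits needs $\Omega(\log w)$ time, so both known solutions are
optimal. Up to a constant factor, the lower bound also holds for randomized
structures that err with constant probability, and for indexes that may make a
constant number of accesses to the sorted table of keys.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A data structure can be much smaller than its input if it has to be right on
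only some queries. The best-known example is minimal perfect hashing, which
assigns distinct numbers to $n$ keys using $\Oh{1}$ bits per key, however long
the keys are. Structures that answer queries without retaining their input are
known as {\em encodings}~\cite{Raman15}. Two questions arise for each of them:
how many bits does it need, and can an encoding of that size be queried
quickly?

In this paper we answer the second question for {\em monotone minimal perfect
hash functions} (Mmphfs). An Mmphf for a set $X$ of $n$ keys of $w$ bits maps
each $x \in X$ to its {\em rank}, the number of smaller keys in $X$. For
example, if $X = \{3, 9, 12, 40\}$ then it must map $12$ to $2$, but it is free
to map $11$ to anything. Mmphfs are used to search sorted
tables~\cite{BBPV09} and are a standard component of compressed text
indexes~\cite{BN14,GMV17}. Belazzougui, Boldi, Pagh and Vigna~\cite{BBPV09},
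who introduced them, gave one construction with $\Oh{n\log w}$ bits and
$\Oh{1}$ query time and another with $\Oh{n \log\log w}$ bits and
$\Oh{\log w}$ query time. The second space bound was later proved
optimal~\cite{AFK23,Kosolobov24}. What remained open is whether it can be
achieved in constant time. To the best of our knowledge, no superconstant lower
bound on the query time was known for any amount of space.

We show that the answer is no, and that the trade-off consists of a single
step. Write $\lg x = \log_2 (x+2)$ and, for $n \geq w$, let
\[
\pred(n,w) \;=\; \min\left\{\mu,\;
\frac{\log w}{\lg\left(\log w / \lg \mu\right)}\right\},
\qquad \mbox{where } \mu = \frac{\log n}{\log w}\,.
\]
For $n \leq 2^{(1-\Omega(1))w}$ this is, up to constant factors, the optimal
time for predecessor search in linear space~\cite{PT06}. It is
$\Theta(\log w)$ when $w = \log^{\Oh{1}} n$. We prove that an Mmphf making
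$o(\pred(n,w))$ probes needs $(1-o(1)) \log w$ bits per key. Thus a structure
that saves even a constant fraction of the $\log w$ bits is as slow as one that
must also handle the keys outside $X$.

A related structure is Gagie, Manzini and Venturini's~\cite{GMV17} encoding for
order-preserving matching. It keeps ranks only within short windows and full
information only for sampled entries. Every other entry has a short {\em hint},
made up of a prefix length and an offset, that leads to a sample through a hash
function. Their space lower bound runs the encoding on {\em every possible
query} and then describes the input cheaply by pointing into the set of queries
that were accepted. Our upper bounds resemble the first idea, and a count similar to the second
shows that the hints cannot be avoided. If we run an Mmphf with $a$ bits per
key on every possible key, then it must give a sensible answer on roughly a
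$2^{-a}$ fraction of the plausible ones; otherwise it would compress $X$ below
its entropy. Our main technical result is that a fast algorithm can do so on
only a $w^{-1+o(1)}$ fraction. That is about what it gets by guessing the
prefix length.

Section~\ref{sec:previous} discusses related work and
Section~\ref{sec:background} fixes the model and the tools. In
Section~\ref{sec:upper} we give two encodings, one with
$(1+o(1))\,n\log w$ bits and $\Oh{1}$ probes and one with $\Oh{n\log\log w}$
bits and $\Oh{\pred(n,w)}$ probes. In Section~\ref{sec:instances} we define our
hard instances, and in Section~\ref{sec:probes} we bound the probability that a
fast algorithm succeeds on them. In Section~\ref{sec:lowerbound} we turn that
bound into our main result, Theorem~\ref{thm:main}, which also covers
randomized structures and structures with access to the sorted keys.

\section{Previous Work}
\label{sec:previous}

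Both constructions of Belazzougui et al.~\cite{BBPV09} cut the sorted keys into
groups and store each key's offset in its group. In the fast one, each key also
stores the length of its group's longest common prefix. In the small one, the
group is found by a binary search over prefix lengths in a trie whose labels
are replaced by short signatures. Practical variants have been studied
since~\cite{BBPV11,FLSV23}. Our upper bounds rearrange these ingredients, and
their purpose is to show that the lower bound is tight.

Assadi, Farach-Colton and Kuszmaul~\cite{AFK23} proved that
$\Omega(n \min\{\log\log w, \log n\})$ bits are necessary unless the keys are
very dense in the universe, by bounding the fraction of sets that a single
encoding can serve. Kosolobov~\cite{Kosolobov24} simplified their proof and
dealt with the dense case. These bounds hold for unlimited query time, so they
cannot distinguish the two constructions.

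Lower bounds for predecessor search go back to Ajtai~\cite{Ajtai88} and Beame
and Fich~\cite{BF02}. P\u{a}tra\c{s}cu and Thorup found the optimal trade-off
for deterministic structures~\cite{PT06} and then for randomized
ones~\cite{PT07}. Their {\em cell-probe elimination} is the closest precedent
for Sections~\ref{sec:instances} and~\ref{sec:probes}. We take from it the use
of many independent subproblems, the hiding of a subproblem in one segment of
the key, and the removal of a probe by publishing some cells. Their theorems do
not apply to Mmphfs, however. An Mmphf is built after its $n$ legal queries are
known, and it may fail on nearly all the others. We therefore need a bound for
algorithms that are right with probability only $w^{-1+\eta}$, and that cannot
tell when they are wrong. We obtain it by assigning a price to each probe
sequence and reweighting the sequences so that no probability is lost on
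average.

Searching a sorted table in the cell-probe model was first studied by
Yao~\cite{Yao81}. To allow accesses to the table in our lower bound we hide a
random subset of its entries, a device known from lower bounds for inverting
permutations~\cite{GT00,DTT10}.

\section{Background}
\label{sec:background}

Logarithms are to base 2 and $[m] = \{0, \ldots, m-1\}$. We write $\Bin(d,p)$
for a binomial random variable with $d$ trials and success probability $p$. We
assume throughout that $w$ is larger than a suitable constant.

\myparagraph{The model}
We work in the cell-probe model~\cite{Yao81}. A structure for a set
$X \subseteq [2^w]$ of $n$ keys is an array of $w$-bit cells, which we call the
{\em index}; we denote its size in bits by $an$. The query algorithm knows $n$
and $w$ and reads at most $t$ cells, chosen adaptively. Computation is free, so
lower bounds in this model hold for the word RAM.

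Our lower bound allows two relaxations. First, the construction and the queries
may share a random string of any length, which is independent of $X$ and is not
counted in the space. The structure has {\em success probability} $\gamma$ if,
for every $X$ and $x \in X$, it returns the rank of $x$ with probability at
least $\gamma$. Second, the algorithm may read a {\em table} of $n$ further
cells, also not counted in the space, that holds $X$ in increasing order. At
most $\tau$ of the $t$ probes may go to the table. An ordinary Mmphf has
$\gamma = 1$ and $\tau = 0$.

\myparagraph{Minimal perfect hash functions}
A minimal perfect hash function maps a set of $m$ keys bijectively to $[m]$, in
no particular order. Combined with a packed array, it lets us attach a value to
each key without storing the keys. We use the following consequence of a result
by Hagerup and Tholey~\cite{HT01}.

\begin{theorem}\label{thm:mphf}
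Every set of $m$ keys of $\Oh{w}$ bits has a minimal perfect hash function that
takes $\Oh{m + w}$ bits and is evaluated with $\Oh{1}$ probes.
\end{theorem}

\myparagraph{Predecessor search}
The next theorem is the linear-space case of the upper bound in~\cite{PT06}. We
need it only for the second of our two encodings.

\begin{theorem}\label{thm:pred}
Let $n \geq w$. A set of $m \leq n$ keys of $w$ bits can be stored in $\Oh{m}$
cells so that the largest key not exceeding a query is found with
$\Oh{\pred(n,w)}$ probes.
\end{theorem}

\myparagraph{Maxima of averages}
The following is a standard consequence of Hoeffding's
lemma~\cite[Chapter~2]{BLM13}. It needs no independence between different
variables $Y_\sigma$.

\begin{theorem}\label{thm:max}
For each $\sigma$ in a finite nonempty set $\Sigma$, let $Y_\sigma$ be an
average of $k$ independent random variables, each confined to an interval of
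length $L$, and suppose $\Ex Y_\sigma \leq 0$. Then
$\Ex \max_\sigma Y_\sigma \leq L \sqrt{\ln |\Sigma| / (2k)}$.
\end{theorem}

\section{Two Encodings}
\label{sec:upper}

We begin with the upper bounds, which show where the $\log w$ bits are spent.
We cut the sorted keys into {\em groups} of between $w$ and $2w$ consecutive
keys. Once a key's group is known, its rank is cheap to find.

\begin{lemma}\label{lem:group}
We can store a record of $\Oh{w}$ bits for each group and an offset of
$\log\log w + \Oh{1}$ bits for each key, such that the rank of any $x \in X$ is
determined by $x$, its offset and the record of its group.
\end{lemma}

\begin{proof}
Let $b = \lceil \log w \rceil$. We sample the first key of the group, every
$b$th key after it, and the last key. The compacted binary trie of the samples
has $\Oh{w / \log w}$ nodes, and the string spelled by its root is a prefix of
every key in the group. For each node we store pointers to its children, the
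length of its string, a signature of that string, and the ranks within the
group of the first and last samples below it.

Signatures come from a universal family~\cite{CW79} with range $[16w^2]$. There
are at most $8w^2$ pairs of a key in the group and a node, so some function in
the family produces no false match between a node's string and the equally long
prefix of such a key. We store this function and the rank in $X$ of the group's
first key. The record takes $\Oh{w}$ bits in total.

Given $x$, we descend from the root, choosing each child by the next bit of $x$
and checking its signature. If we reach a leaf whose signature matches, then
$x$ is that sample. Otherwise we stop at the first node $v$ whose string is not
a prefix of $x$. In that case $x$ is either smaller than all the samples below
$v$ or larger than all of them, and no other sample lies in between. The rank
of $x$ thus differs by less than $b$ from that of the first or the last sample
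below $v$. The offset of $x$ is this difference, with its sign.
\end{proof}

By Theorem~\ref{thm:mphf}, the records and offsets take
$n(\log\log w + \Oh{1})$ bits and each can be read with $\Oh{1}$ probes. It
remains to find the group, and there are two ways to do it.

\myparagraph{With a hint}
As observed in~\cite{BBPV09}, different groups have different longest common
prefixes. Indeed, a group with longest common prefix $z$ contains the largest
key of $X$ that starts with $z0$. We attach to each key the length of its
group's prefix, in $\lceil \log w \rceil$ bits, and we arrange the records by a
minimal perfect hash function on the prefixes.

\myparagraph{Without a hint}
We store the first key of each group in the structure of
Theorem~\ref{thm:pred}, which takes $\Oh{n/w}$ cells, that is, $\Oh{n}$ bits.
We arrange the records by a minimal perfect hash function on these keys.

\begin{theorem}\label{thm:upper}
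Every set of $n \geq w$ keys of $w$ bits has an Mmphf that takes
$n(\log w + \log\log w + \Oh{1})$ bits and makes $\Oh{1}$ probes, and an Mmphf
that takes $n(\log\log w + \Oh{1})$ bits and makes $\Oh{\pred(n,w)}$ probes.
\end{theorem}

These bounds count probes only: we do not claim that a word RAM can search a
record in constant time.

\section{Hiding the Relevant Bits}
\label{sec:instances}

An {\em instance} over an ordered universe is a sequence of nonempty
{\em buckets} $B_0, B_1, \ldots$, such that every element of a bucket is
smaller than every element of the next. Later we will form $X$ by drawing one
key from each bucket, so that the key drawn from $B_\beta$ has rank $\beta$.
For now, a {\em random query} to an instance is obtained by choosing $\beta$
uniformly and then $q$ uniformly from $B_\beta$. An algorithm is given $q$ and
should answer $\beta$.

Products of universes are ordered lexicographically. The {\em concatenation} of
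$k$ instances over $U$ is the instance over $[k] \times U$ that has a bucket
$\{i\} \times B$ for each bucket $B$ of the $i$th instance. We call the $k$
parts {\em copies}.

Fix integers $1 \leq f < h \leq w$ and let $Z = w^9$. We define random
instances of levels $0, 1, 2, \ldots$, where an instance of level $j$ has $n_j$
buckets over a universe $U_j$.

\myparagraph{Level 0}
Let $U_0 = [2Z]$ and $n_0 = Z$. We choose a shift $s$ uniformly from $[Z]$ and
take the buckets $\{s\}, \{s+1\}, \ldots, \{s+Z-1\}$. An algorithm that knows
nothing about $s$ is unlikely to answer correctly.

\myparagraph{Level $j \geq 1$}
Let
\[
\theta_j = \left\lceil (Z n_{j-1})^{1/f} \right\rceil, \quad
K_j = w^8 \theta_j, \quad
n_j = K_j n_{j-1}, \quad
V_j = [K_j] \times U_{j-1}, \quad
U_j = V_j^h .
\]
A key of $U_j$ thus consists of $h$ {\em segments}. We concatenate $K_j$
independent instances of level $j-1$, obtaining an instance over $V_j$, and
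hide it in a random segment. That is, we choose $r$ uniformly from
$\{1, \ldots, h\}$ and a prefix $p$ uniformly from $V_j^{r-1}$, and we replace
each bucket $B$ by
\[
\{p\} \times B \times V_j^{h-r}.
\]
The segments before the $r$th are the same for all queries, and those after it
are noise.

\myparagraph{An example}
Suppose $h = 2$ and we want to hide the buckets $\{1\}, \{2\}$ over the
universe $[4]$. If $r = 1$ we get $\{10, 11, 12, 13\}, \{20, 21, 22, 23\}$, in
base 4. If $r = 2$ and $p = 3$ we get $\{31\}, \{32\}$. A probe whose address
depends only on the first segment is useful in the first case, but in the
second case all queries read the same cell. A probe whose address is a hash of
both segments is useful in the second case, but in the first case it scatters
each bucket over many cells.

\begin{lemma}\label{lem:size}
For $d \geq 1$ let $\ell = 9(d+1)(1+1/f)^d \log w$. Then $\log n_d \leq \ell$
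and $\log |U_d| \leq h^d (\ell + 1)$.
\end{lemma}

\begin{proof}
We have $n_j \leq 2w^8 (Zn_{j-1})^{1/f} n_{j-1} \leq (Z n_{j-1})^{1+1/f}$, so
$\log_Z n_j \leq (j+1)(1+1/f)^j$ by induction. Since
$\log |U_j| = h (\log K_j + \log |U_{j-1}|)$, we also have
\[
\log |U_d| \;\leq\; h^d \Bigl(\log |U_0| + \sum_{j=1}^d \log K_j\Bigr)
\;=\; h^d \log (2 n_d). \qedhere
\]
\end{proof}

\section{Eliminating Probes}
\label{sec:probes}

In this section we prove that an algorithm making few probes rarely answers a
random query correctly, even with the best memory contents for the instance.

\begin{theorem}\label{thm:success}
Let $F$ be a concatenation of independent instances of level $d$, with $N$
buckets in total. Fix a deterministic algorithm that makes at most $t$ probes
to a memory of $4N$ cells. Let $p(F)$ be the maximum, over all contents of the
memory, of the probability that it answers a random query to $F$ correctly.
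Then
\[
\Ex_F\, p(F) \;\leq\; 2 \Pr[\Bin(d, 1-f/h) < t] + \frac{2}{Z} + \frac{4d+1}{w}\,.
\]
\end{theorem}

The idea is that the algorithm's first probe can be useful for at most $f$ of
the $h$ segments. At each level it therefore wastes a probe with probability at
least $1 - f/h$, and it must reach level 0 with a probe to spare. We now set up
an induction that makes this precise. The number $N$ of buckets and the number
$S = 4N$ of cells stay fixed throughout. At level $j$ we consider
concatenations of $k = N / n_j$ copies.

\myparagraph{Strategies and prices}
On a given query, an algorithm is a decision tree $D$. It is either a leaf
labelled with an answer, or it has a root labelled with a cell and one subtree
for each possible content of that cell. We write $|D|$ for its depth and $D(M)$
for its answer when the memory contains $M$. If $D$ is not a leaf, $D^M$ is the
subtree of the root that $M$ selects. Notice that $D^M(M) = D(M)$ and
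$|D^M| \leq |D| - 1$.

A {\em strategy} $\sigma$ at level $j$ gives, for each
$q \in [k] \times U_j$, nonnegative weights $\sigma(q, D)$ to finitely many
trees, with $\sum_D \sigma(q,D) \leq 1$. We charge a tree of depth $t$ the price
\[
\pi_j(t) = 2 \Pr[\Bin(j, 1 - f/h) < t] + 2/Z .
\]
This is nondecreasing in $t$ and at most 3. Moreover $\pi_j(0) = 2/Z$ for every
$j$, and
\begin{equation}\label{eq:pascal}
\pi_j(t) = \frac{f}{h}\, \pi_{j-1}(t) + \Bigl(1 - \frac{f}{h}\Bigr)\, \pi_{j-1}(t-1)
\qquad \mbox{for } j, t \geq 1.
\end{equation}
Using square brackets for indicators, we define
\begin{align*}
\win(\sigma, M, F) &= \Ex_{(q,\beta)} \sum_D \sigma(q, D)\, [D(M) = \beta],\\
\price_j(\sigma) &= \Ex_{q} \sum_D \sigma(q, D)\, \pi_j(|D|).
\end{align*}
In the first line $q$ is a random query to $F$ and $\beta$ is its bucket. In
the second line $q$ is uniform over the whole of $[k] \times U_j$, so the price
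does not depend on $F$.

The following lemma says that no strategy wins much more than it pays, even if
we may pick it from a large family after seeing the instance.

\begin{lemma}\label{lem:induction}
Let $F$ be a concatenation of $k = N/n_j$ independent instances of level $j$,
and let $\Sigma$ be a fixed nonempty family of at most $2^{k/w^2}$ strategies
at level $j$. Then
\[
\Ex_F\; \max_{\sigma \in \Sigma,\, M}\;
\bigl(\win(\sigma, M, F) - \price_j(\sigma)\bigr) \;\leq\; \frac{4j+1}{w}\,.
\]
\end{lemma}

Theorem~\ref{thm:success} is the case in which $j = d$ and $\Sigma$ contains
just the strategy that puts weight 1 on the algorithm's tree for each query.
The rest of this section proves the lemma by induction on $j$.

\myparagraph{The base case}
Let $j = 0$. We count every tree of positive depth as correct. This gives an
upper bound $W(\sigma, F)$ on $\win(\sigma, M, F)$ that does not depend on $M$.
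It is an average of $k$ independent variables in $[0,1]$, one for each copy.
Within a copy, whatever the shift, each element of $U_0$ is the query with
probability at most $1/Z = 2/|U_0|$. For a given query, a leaf is correct for
at most one of the $Z$ shifts. As $\pi_0(0) = 2/Z$ and $\pi_0(t) \geq 2$ for
$t \geq 1$, we get $\Ex_F W(\sigma, F) \leq \price_0(\sigma)$.
Theorem~\ref{thm:max} now gives the bound $1/w$.

\myparagraph{Stuck cells and free cells}
Let $j \geq 1$ and write $\theta = \theta_j$ and $V = V_j$. Fix a strategy
$\sigma$ and a copy $i$. For a nonempty sequence $z$ of at most $h$ segments,
let $\sigma_{i,z}(D)$ be the average of $\sigma((i,z,y), D)$ over all
completions $y \in V^{h - |z|}$. Let $\nu_{i,z}(c)$ be the total weight that
$\sigma_{i,z}$ gives to trees whose root is the cell $c$, so that
$\sum_c \nu_{i,z}(c) \leq 1$. For any sequence $z$ of at most $h$ segments,
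possibly empty, let
\[
m_{i,z}(c) = \max\bigl(\{k/S\} \cup
\{\nu_{i,z'}(c) : z' \mbox{ is a nonempty prefix of } z\}\bigr).
\]
For a sequence $p$ and a segment $x$, we say that $c$ is {\em stuck} at
$(i, px)$ if
\[
\nu_{i,px}(c) > \theta\, m_{i,p}(c),
\]
and {\em free} otherwise. These notions depend on $\sigma$ but not on the
instance or the memory.

Along the $h$ nonempty prefixes of any key, a cell is stuck at most $f$ times.
To see why, notice that $m_{i,z}(c)$ starts at $k/S = 1/(4n_j)$, never
decreases and never exceeds 1. It grows by a factor of more than $\theta$
whenever $c$ is stuck, and
$\theta^{f+1} \geq \theta Z n_{j-1} = w n_j \geq 4 n_j$.

\myparagraph{Publishing cells}
The instance $F$ is determined by two independent objects. One is the list
$\Gamma$ of the segment numbers $r_i$ and prefixes $p_i$ chosen for the $k$
copies. The other is the concatenation $G$ of the $k K_j$ hidden instances of
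level $j-1$, whose universe is $[k] \times V$. Corresponding buckets of $F$ and
$G$ have the same number. Averaging over the noise segments, we get
\begin{equation}\label{eq:win}
\win(\sigma, M, F) = \Ex_{((i,x),\beta)} \sum_D \sigma_{i, p_i x}(D)\, [D(M) = \beta],
\end{equation}
where $(i,x)$ is a random query to $G$ and $\beta$ is its bucket.

For each cell $c$ we draw $\xi_c$ uniformly from $[0,1]$, independently of
everything else, and we let
\[
\rho_i(c) = \min\{1,\; w^2 \theta\, m_{i,p_i}(c)\}.
\]
A cell $c$ is {\em published} if $\xi_c \leq \rho_i(c)$ for some $i$. Each
$p_i$ has at most $h-1$ nonempty prefixes, so the expected number of published
cells is at most
\[
w^2 \theta \sum_c \max_i m_{i,p_i}(c) \;\leq\; w^2\theta \bigl(k + k(h-1)\bigr)
\;\leq\; w^3 \theta k .
\]
By Markov's inequality, more than $w^4 \theta k$ cells are published with
probability at most $1/w$.

\myparagraph{The new strategy}
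From $\sigma$, $M$, $\Gamma$ and $\xi$ we build a strategy $\sigma'$ at level
$j-1$. For the query $(i,x)$ we start with the weights $\sigma_{i,p_i x}$ and
apply three steps.
\begin{enumerate}
\item Consider each tree $D$ whose root is a cell $c$ that is free at
$(i, p_i x)$. If $\xi_c \leq \rho_i(c)$, we divide the weight of $D$ by
$\rho_i(c)$ and transfer it to $D^M$. Otherwise we discard that weight. The
original weights of leaves, and of trees with stuck roots, stay where they are.
\item If the total weight $\omega$ now exceeds 1, we divide all the weights by
$\omega$.
\item If more than $w^4 \theta k$ cells are published, we set all the weights
to 0.
\end{enumerate}
The strategy $\sigma'$ depends on $M$ only through the contents of the
published cells, and the set of those cells is determined by $\sigma$, $\Gamma$
and $\xi$. Fix $\Gamma$ and $\xi$. As $\sigma$ ranges over $\Sigma$ and $M$
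over all memories, $\sigma'$ ranges over a family $\Sigma'(\Gamma, \xi)$ with
\[
\log |\Sigma'(\Gamma, \xi)| \;\leq\; k/w^2 + w^5 \theta k \;\leq\; w^6 \theta k
\;=\; k K_j / w^2 .
\]
This family does not depend on $G$, so the induction hypothesis applies to it.

\myparagraph{The new strategy wins almost as much}
Fix $\sigma$, $M$ and $F$, and take expectations over $\xi$. Step~1 preserves
the expected weight of the correct trees for each query, since
$D^M(M) = D(M)$. For the same reason $\Ex \omega \leq 1$. Write $\nu$ for
$\nu_{i, p_i x}$. If $c$ is free and $\rho_i(c) < 1$ then
$\nu(c) / \rho_i(c) \leq 1/w^2$, so
\[
\mathrm{Var}\, \omega \;=\; \sum_{c \mathrm{\ free}} \nu(c)^2\,
\frac{1 - \rho_i(c)}{\rho_i(c)} \;\leq\; \frac{1}{w^2} \sum_c \nu(c)
\;\leq\; \frac{1}{w^2}\,.
\]
Step~2 removes weight $\max\{0, \omega - 1\}$, whose expectation is at most
$\sqrt{\mathrm{Var}\, \omega} \leq 1/w$. Step~3 removes weight at most 1, and
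does so with probability at most $1/w$. Together with~(\ref{eq:win}), this
gives
\begin{equation}\label{eq:wins}
\Ex_\xi\, \win(\sigma', M, G) \;\geq\; \win(\sigma, M, F) - 2/w .
\end{equation}

\myparagraph{The new strategy pays almost no more}
Call a tree free if it is not a leaf and its root is free. Steps~2 and~3 can
only lower the price. Hence, for every $M$,
\begin{equation}\label{eq:pays}
\Ex_\xi\, \price_{j-1}(\sigma') \;\leq\; Q(\sigma, \Gamma)
:= \frac{1}{k} \sum_{i \in [k]} Q_i ,
\end{equation}
where, with $x$ uniform in $V$,
\[
Q_i = \Ex_x \sum_D \sigma_{i,p_i x}(D)\;
\pi_{j-1}\bigl(|D| - [D \mbox{ is free at } (i, p_i x)]\bigr).
\]
For fixed $\sigma$, the variable $Q_i$ lies in $[0,3]$ and depends only on
$r_i$ and $p_i$, so the $Q_i$ are independent. Whatever the value of $r_i$, the
prefix $p_i$, the segment $x$ and a random completion together form a uniform
key $z \in U_j$. Writing $z_{\leq r}$ for its first $r$ segments, we have
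\[
\Ex_\Gamma Q_i = \Ex_z \sum_D \sigma((i,z), D) \cdot \frac{1}{h} \sum_{r=1}^h
\pi_{j-1}\bigl(|D| - [D \mbox{ is free at } (i, z_{\leq r})]\bigr).
\]
A tree that is not a leaf is free for at least $h - f$ values of $r$, so
by~(\ref{eq:pascal}) the average over $r$ is at most $\pi_j(|D|)$. For a leaf
it equals $\pi_j(0)$. Therefore
$\Ex_\Gamma Q(\sigma, \Gamma) \leq \price_j(\sigma)$, and
Theorem~\ref{thm:max} with $L = 3$ yields
\begin{equation}\label{eq:conc}
\Ex_\Gamma\, \max_{\sigma \in \Sigma}\,
\bigl(Q(\sigma, \Gamma) - \price_j(\sigma)\bigr) \;\leq\; 2/w .
\end{equation}

\myparagraph{Completing the induction}
By~(\ref{eq:wins}) and~(\ref{eq:pays}), for every $F$, $\sigma \in \Sigma$ and
$M$,
\begin{align*}
\win(\sigma, M, F) - \price_j(\sigma) \;\leq\;\;
& \Ex_\xi\; \max_{\sigma' \in \Sigma'(\Gamma,\xi),\, M'}
\bigl(\win(\sigma', M', G) - \price_{j-1}(\sigma')\bigr)\\
& + \max_{\hat\sigma \in \Sigma}
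\bigl(Q(\hat\sigma, \Gamma) - \price_j(\hat\sigma)\bigr) + 2/w .
\end{align*}
The right-hand side does not depend on $\sigma$ or $M$, so we may maximize over
them on the left and then take expectations over $F$. Since $G$ is independent
of $\Gamma$ and $\xi$, the first term contributes at most $(4j-3)/w$ by
induction. The second contributes at most $2/w$ by~(\ref{eq:conc}). The total
is $(4j+1)/w$, which proves Lemma~\ref{lem:induction} and
Theorem~\ref{thm:success}.

\section{Space Lower Bound}
\label{sec:lowerbound}

We can now prove our main result. Let $\kappa_0 = 1$ and, for $\tau \geq 1$,
let $\kappa_\tau = \tau^\tau / (\tau+1)^{\tau+1}$, which is at least
$1/(e(\tau+1))$.

\begin{theorem}\label{thm:main}
For all constants $\delta, \eta > 0$ there is a constant $\varepsilon > 0$ such
that the following holds for all sufficiently large $w$ and all $n$ with
$w \leq n \leq 2^{(1-\delta)w}$. Suppose a structure for sets of $n$ keys of
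$w$ bits has success probability $\gamma$ and makes at most $t$ probes, at most
$\tau$ of them to the table, where $1 \leq t \leq \varepsilon \cdot \pred(n,w)$.
Then its index takes at least
\[
\bigl((1-\eta)\, \gamma\, \kappa_\tau \log w - 5\bigr)\, n
\]
bits. In particular, an Mmphf that makes $o(\pred(n,w))$ probes takes at least
$(1-o(1))\, n \log w$ bits.
\end{theorem}

We first derive a space bound for any choice of $f$, $h$ and $d$, and then
choose these parameters. The first step is a count, similar to the reconstruction argument
of~\cite{GMV17}. By Theorem~\ref{thm:success}, any one index
is right on only a small part of the typical bucket. An index that is right on
the actual keys therefore carries a lot of information about them.

\begin{lemma}\label{lem:space}
Let $1 \leq f < h$ and $d, t \geq 1$ be integers, let $\ell$ be as in
Lemma~\ref{lem:size}, and suppose
\begin{equation}\label{eq:fit}
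\ell \leq \tfrac{1}{2} \log n
\qquad \mbox{and} \qquad
h^d (\ell + 1) \leq w - \log n .
\end{equation}
Let $P = \Pr[\Bin(d, 1-f/h) < t]$. Every structure with $an$ bits, success
probability $\gamma$ and at most $t$ probes, at most $\tau$ of them to the
table, satisfies $a \geq \gamma \kappa_\tau \log (1/P) - 5$.
\end{lemma}

\begin{proof}
By~(\ref{eq:fit}) we have $h \leq w$ and
$P \geq h^{-d} \geq \ell / w \geq 9(d+1)/w$. The bound in
Theorem~\ref{thm:success} is thus at most $3P$, and $\log(1/P) \leq \log w$. We
may assume $3P < 1$ and $a \leq w$, since otherwise there is nothing to prove.

Let $F$ be the concatenation of $k = \lfloor n / n_d \rfloor$ independent
instances of level $d$. By Lemma~\ref{lem:size} it has
$N > n - \sqrt{n} \geq n/2$ buckets, and
$(k+1)|U_d| \leq n |U_d| \leq 2^w$. We identify its universe with an initial
segment of $[2^w]$. We draw a key $x_\beta$ uniformly and independently from
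each bucket $B_\beta$, and we add $n - N < |U_d|$ fixed keys above the universe
of $F$. This gives a set $X$ of $n$ keys in which $x_\beta$ has rank $\beta$.
The index and the table together fit in $2n \leq 4N$ cells.

Form a set $H$ of {\em hidden} positions by including each $\beta \in [N]$
independently with probability $1/(\tau+1)$. Let $A_H$ be the query algorithm
with one change: when it is about to read a table position in $H$, it stops and
returns that position. We also cut it off after $t$ probes on any memory. Let
$Y$ be the number of $\beta \in H$ for which $A_H$ returns $\beta$ on the query
$x_\beta$, using the actual index and table. If the original algorithm is right
on $x_\beta$, then $\beta$ is counted in $Y$ whenever $\beta$ is hidden and the
other table positions read, of which there are at most $\tau$, are not. This
happens with probability at least $\kappa_\tau$, so
\begin{equation}\label{eq:many}
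\Ex Y \geq \gamma \kappa_\tau N .
\end{equation}

To bound $Y$ from above, condition on the structure's random string, on $H$, on
$F$ and on the keys whose positions are not hidden. The algorithm $A_H$ is now
deterministic; define $p(F)$ for it as in Theorem~\ref{thm:success}. For each
of the $2^{an}$ possible indexes $I$, let $M_I$ be the memory consisting of $I$
and the table with its hidden entries set to zero. Let $Y_I$ be the number of
$\beta \in H$ for which $A_H$ returns $\beta$ on $x_\beta$ with memory $M_I$.
Since $A_H$ never reads a hidden entry, $Y \leq \max_I Y_I$.

Each $M_I$ is fixed by the conditioning, while the hidden keys are still
independent and uniform in their buckets. Hence $Y_I$ is a sum of independent
indicators with total expectation at most $N p(F)$. With
$\Lambda = 1/(3P) > 1$, this implies
$\Ex \Lambda^{Y_I} \leq \exp(\Lambda N p(F))$. By Jensen's inequality, still
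under the conditioning,
\[
\log \Lambda \cdot \Ex Y \;\leq\; \log \sum_I \Ex \Lambda^{Y_I}
\;\leq\; an + \Lambda N p(F) \log e .
\]
We now remove the conditioning. The random string and $H$ are independent of
$F$, so Theorem~\ref{thm:success} gives $\Ex p(F) \leq 3P = 1/\Lambda$.
Combining this with~(\ref{eq:many}), we obtain
$\gamma \kappa_\tau N \log \Lambda \leq an + N \log e$. Finally,
$N/n > 1 - 1/\sqrt{n}$ and $\log \Lambda \leq \log w \leq \sqrt{n}$, so
$a \geq \gamma\kappa_\tau \log(1/P) - \log 3 - \log e - 1$.
\end{proof}

\myparagraph{Choosing the number of levels}
It suffices to show that, for $\eta \leq 1/6$, we can satisfy~(\ref{eq:fit})
with $\log(1/P) \geq (1 - 5\eta) \log w$; Theorem~\ref{thm:main} then follows
by rescaling $\eta$. Let $W = \log w$, $\mu = (\log n)/W$ and
$\lambda = \min\{\mu, w^\eta\}$. Let $\alpha \leq \eta/4$ be a sufficiently
small positive constant depending only on $\eta$, and set
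\[
\varepsilon = \eta\alpha/2, \qquad d = \lfloor \alpha \cdot \pred(n,w) \rfloor .
\]
Since $1 \leq t \leq \varepsilon \cdot \pred(n,w)$, we have $d \geq 1$ and
$t \leq \eta d$. Since $\pred(n,w) \leq \min\{\mu, W\} \leq \lambda$ for large
$w$, we also have $d \leq \alpha W$ and $d \leq \alpha \lambda$. In particular
$\lambda \geq 1/\alpha$, which is as large a constant as we wish.

\myparagraph{Choosing $f$}
We claim there is an $f \geq 1$ with
\begin{equation}\label{eq:f}
\ell \leq \lambda W / 2 \qquad \mbox{and} \qquad d \log f \leq 2 \alpha W .
\end{equation}
If $d \leq \lambda^{1/3}$, we take $f = \lceil 2d / \ln \lambda \rceil$. Then
$(1+1/f)^d \leq \sqrt{\lambda}$, so
$\ell \leq 18 \lambda^{5/6} W \leq \lambda W/2$. As $\mu \leq w$, we have
$\lambda \geq \mu^\eta$ and hence $\ln \lambda \geq (\eta/2) \lg \mu$. It
follows that $f \leq 1 + W / \lg \mu$ and $\log f \leq \lg (W / \lg \mu)$. By
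the definition of $\pred$, this gives $d \log f \leq \alpha W$.

If $d > \lambda^{1/3}$, we take $f = d$. Then $(1+1/f)^d \leq e$, so
$\ell \leq 50 d W \leq \lambda W / 2$. In this case $\lambda < W^3$, so for
large $w$ we have $\mu = \lambda < W^3$ and
$\lg (W / \lg \mu) \geq \frac{1}{2} \log W$. Therefore
$d \leq 2 \alpha W / \log W$ and $d \log f \leq 2 \alpha W$.

\myparagraph{Choosing $h$}
Let $h = \lfloor w^{(1 - 2\eta)/d} \rfloor$. By~(\ref{eq:f}) we have
$\ell \leq \frac{1}{2} \log n$ and, for large $w$,
\[
h^d (\ell + 1) \;\leq\; w^{1 - 2\eta} (w^\eta W + 1) \;\leq\; \delta w
\;\leq\; w - \log n ,
\]
so~(\ref{eq:fit}) holds. Moreover,
\[
d \log (h/f) \;\geq\; (1 - 2\eta) W - d - 2 \alpha W \;\geq\; (1 - 3\eta) W ,
\]
and in particular $h > f$. If $\Bin(d, 1 - f/h) < t$ then more than $d - t$ of
the trials fail, so $P \leq 2^d (f/h)^{d-t}$. Hence
\[
\log (1/P) \;\geq\; (1 - \eta)(1 - 3\eta) W - \alpha W \;\geq\; (1 - 5\eta) W ,
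\]
which completes the proof of Theorem~\ref{thm:main}.

\medskip

For the usual key lengths, the theorem takes the following simple form.

\begin{corollary}\label{cor:usual}
Let $(1 + \Omega(1)) \log n \leq w \leq \log^{\Oh{1}} n$. Every Mmphf with
$o(n \log w)$ bits makes $\Omega(\log w)$ probes. The same holds for structures
with constant success probability and $\Oh{1}$ accesses to the sorted table.
\end{corollary}

The corollary also holds when the bound on the number of probes is only in
expectation. In that case we stop the query after a constant multiple of its
expected number of probes, which by Markov's inequality leaves the success
probability constant.

\section{Conclusion}

We have determined the time-space trade-off for monotone minimal perfect
hashing in the cell-probe model, up to constant factors in the time, for all
$w \leq n \leq 2^{(1-\Omega(1))w}$. With asymptotically fewer probes than a
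predecessor search needs, the optimal space is $(1+o(1))\, n \log w$ bits, and
a constant number of probes already achieves it. With as many probes as a
predecessor search, the space drops to $\Oh{n \log\log w}$ bits, which cannot
be improved~\cite{AFK23,Kosolobov24}. For keys of polylogarithmic length, both
word-RAM structures of Belazzougui et al.~\cite{BBPV09} are therefore
asymptotically optimal. We have not determined the constant factor at which the
step occurs, nor whether our leading constant can be achieved on a word RAM. We
also do not know whether the factor $1/\tau$ lost for $\tau$ accesses to the
table is necessary. Many compressed indexes pay $\Theta(\log\log n)$ bits per
entry for constant-time queries, and the same combination of counting and probe
elimination may show which of those bits are unavoidable.

\end{document}
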